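\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\ve}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\Fi}{F^{(-1)}}
\newcommand{\ks}{k_\star}
\newcommand{\ds}{d_\star}
\newcommand{\toinp}{\stackrel{\mathbb P}{\longrightarrow}}

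\begin{document}
\title[The hopcount for arbitrary edge weights]{The hopcount in scale-free configuration models with arbitrary edge weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study first-passage percolation on the configuration model with power-law degrees of exponent $\tau\in(2,3)$ and i.i.d.\ edge weights with a continuous distribution function $F$. The weight of the optimal path between two typical vertices is known to first order for all $F$. Its number of edges, the hopcount, was known only for special weights. We prove that for every $F$ the hopcount is asymptotically at most the smaller of
\[
\frac{2}{|\log(\tau-2)|}\log\frac{\log n}{\Fi(n^{-(3-\tau)/(\tau-1)})}
\qquad\text{and}\qquad
\frac{2(\tau-2)}{(3-\tau)(\tau-1)}\log n .
\]
Both bounds are sharp. The first is attained by smooth distributions that are flat at the origin, and for the standard non-explosive families it is exact up to tight fluctuations. This gives a range of new growth rates between $\log\log n$ and $\log n$. We also answer a question of Adriaans and Komj\'athy: the hopcount is tight around the typical graph distance if and only if the weights are bounded away from zero.
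\end{abstract}
\maketitle

\section{Introduction}

A message that crosses a communication network along the fastest route is handled by every router on that route. The delay and the number of routers are different costs, and making the first small may make the second large. In the same way, the time an infection needs to reach someone says little about the number of transmissions on the way.

The standard model for such questions is \emph{first-passage percolation}. The edges of a random graph on $n$ vertices receive independent and identically distributed (i.i.d.)\ weights, and two uniformly chosen vertices are joined by the path of least total weight. This path has two basic characteristics: its weight, called the \emph{weighted distance}, and its number of edges $H_n$, called the \emph{hopcount}. On configuration models with finite-variance degrees the behaviour of both is universal. Under a logarithmic moment condition, Bhamidi, van der Hofstad and Hooghiemstra \cite{BHH17} showed that $H_n$ is of order $\log n$ and satisfies a central limit theorem for every continuous weight distribution.

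Many real networks are modelled by power-law degrees with exponent $\tau\in(2,3)$, and there the picture is different. The graph distance stays within a tight distance of
\begin{equation}\label{eq:gn}
g_n:=\frac{2\log\log n}{|\log(\tau-2)|},
\end{equation}
see \cite{HHZ07}, while exponential weights give $H_n\approx\frac{2(\tau-2)}{\tau-1}\log n$, see \cite{BHH10}. For the weighted distance the first order is known for all weights. Baroni, van der Hofstad and Komj\'athy \cite{BHK17} proved that it converges in distribution when the local branching process explodes, and Adriaans and Komj\'athy \cite{AK18} found its growth rate in all other cases.

Much less is known about the hopcount. For weights of the form $1+X$ it is asymptotic to $g_n$ \cite{BHK17}, and it is tight around $g_n$ if $X$ is explosive \cite{BHK19}. For non-explosive weights, \cite{AK18} constructs a \emph{nearly} optimal path with $(1+o(1))g_n$ edges, but gives no upper bound for the optimal path. The authors ask for which weights $H_n-g_n$ is tight.

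In this paper we bound the hopcount for \emph{every} continuous weight distribution, prove that the bounds are attained, and answer this question. The optimal path turns out to be longer than the nearly optimal ones. The excess is governed by a single quantile of the weight distribution.

\emph{Structure.} Section \ref{s:results} contains the model, the results and an outline of the proof. Section \ref{s:expl} collects estimates on Dijkstra's algorithm. In Section \ref{s:anc} we develop the main tool, a linear recursion for ancestral lines in the shortest-path tree. The theorems are proved in Section \ref{s:proof}.

\emph{Notation.} Events hold with high probability (whp) if their probability tends to $1$. We write $O_{\mathbb P}(1)$ for a tight sequence, $x=(1\pm\eta)y$ for $|x-y|\le\eta y$, and $x\asymp y$ if $x/y$ is bounded away from $0$ and $\infty$. The constants $c,C$ may change from line to line. Intervals of steps are intervals of integers. Finally, $\Fi(q):=\inf\{t:F(t)\ge q\}$.

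\section{Model \& Results}\label{s:results}

\subsection{The model}
Let $d_1,\dots,d_n$ be degrees with even sum $\ell$. The configuration model is the multigraph obtained by giving $d_w$ half-edges to vertex $w$ and matching all half-edges uniformly at random. Let $Q_n(x)$ be the proportion of vertices with degree larger than $x$.

\begin{assumption}[Power-law degrees]\label{ass:deg}
All degrees are at least $2$, and the empirical degree distribution converges weakly. There are $\tau\in(2,3)$ and $c_0,C_0>0$ such that $Q_n(x)\le C_0x^{1-\tau}$ for all $x\ge1$, and $Q_n(x_n)\sim c_0x_n^{1-\tau}$ whenever $x_n\to\infty$ and $x_n=o(n^{1/(\tau-1)})$.
\end{assumption}

\begin{assumption}[Edge weights]\label{ass:L}
The edge weights are i.i.d.\ copies of a positive random variable $L$ with continuous distribution function $F$.
\end{assumption}

Both assumptions are in force throughout. We use the following theorem of Bollob\'as and Riordan \cite{BR15}. If the empirical degree distribution converges weakly and in mean to a law with positive mass on $\{3,4,\dots\}$, then the proportion of vertices in the largest component converges in probability to the survival probability of the associated branching process. That probability is $1$ here, since all degrees are at least $2$.

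\begin{definition}[Optimal path and hopcount]
Let $u,v$ be independent uniform vertices. They are connected whp. We write $\pi$ for the almost surely unique path of least weight from $v$ to $u$, and $H_n$ for its number of edges.
\end{definition}

Recall $g_n$ from \eqref{eq:gn}, and put
\begin{equation}\label{eq:hn}
\theta_n:=\Fi\big(n^{-\frac{3-\tau}{\tau-1}}\big),\qquad
h_n:=g_n+\frac{2\log(1/\theta_n)}{|\log(\tau-2)|},\qquad
c_\tau:=\frac{2(\tau-2)}{(3-\tau)(\tau-1)} .
\end{equation}
Our first result needs no regularity of $F$ beyond continuity.

\begin{theorem}[Hopcount for arbitrary weights]\label{thm:all}
For every $\zeta>0$, whp
\[
(1-\zeta)g_n\le H_n\le(1+\zeta)\min\{h_n,\;c_\tau\log n\}.
\]
The bound $H_n\le(1+\zeta)c_\tau\log n$ also holds whp when $F$ depends on $n$ in an arbitrary way.
\end{theorem}

\begin{theorem}[Tightness around the graph distance]\label{thm:tight}
If $F(t)=0$ for some $t>0$, then $H_n-g_n$ is tight. Otherwise $H_n-g_n\toinp\infty$.
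\end{theorem}

The next theorem shows that both upper bounds are attained. It is stated in terms of the strictly decreasing function
\[
\phi(y):=\Fi(\e^{-y}),\qquad y>0.
\]
In parts (a) and (b) we assume that $\phi(y)\to0$ as $y\to\infty$, and that $\phi$ is twice continuously differentiable with $\phi'<0$ for large $y$.

\begin{theorem}[Exact asymptotics]\label{thm:exact}\
\begin{itemize}
\item[(a)] If $y\phi''(y)/|\phi'(y)|\asymp1$ and $\phi(\e^{\sqrt y})=o(\phi(y))$ as $y\to\infty$, then $H_n-h_n$ is tight.
\item[(b)] If $\phi''/|\phi'|$ is regularly varying at infinity with index in $(-1,0)$, then $H_n/h_n\toinp1$.
\item[(c)] If $F$ is slowly varying at $0$, then $H_n/\log n\toinp c_\tau$.
\end{itemize}
\end{theorem}

\begin{remark}[Examples]
Only the behaviour of $F$ near $0$ matters. With $\beta>0$ we obtain
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{l|l}
F(t)\text{ for small }t& H_n\\ \hline
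\exp(-\exp(t^{-\beta}))& g_n+\frac{2}{\beta|\log(\tau-2)|}\log\log\log n+O_{\mathbb P}(1)\\
\exp(-t^{-\beta})& (1+1/\beta)\,g_n+O_{\mathbb P}(1)\\
\text{standard log-normal}& (1+o_{\mathbb P}(1))\frac{2}{|\log(\tau-2)|}\big(\frac{2(3-\tau)}{\tau-1}\log n\big)^{1/2}\\
1/\log(1/t)& (1+o_{\mathbb P}(1))\,c_\tau\log n
\end{array}
\]
The first family is non-explosive when $\beta\ge1$.
\end{remark}

\begin{remark}[I.i.d.\ degrees]
The results hold for i.i.d.\ degrees $D\ge2$ with $\mathbb P(D>x)\sim c_0x^{1-\tau}$. Indeed, represent the order statistics by the points of one Poisson process. Then Assumption \ref{ass:deg} holds almost surely, with a random $C_0$, by the strong law of large numbers.
\end{remark}

The non-explosive weights are those with $\sum_k\phi(\e^k)=\infty$; see \cite{ADGO13,AK18}. For them the optimal path is usually, but not always, ultra-short.

\begin{corollary}[Non-explosive weights]\label{cor:nonexp}
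If $\phi(y)=y^{-o(1)}$, then $H_n/g_n\toinp1$. For every non-explosive $F$ this convergence holds along a subsequence. However, there is a non-explosive $F$ for which $H_n/\log n\toinp c_\tau$ along another subsequence.
\end{corollary}

\subsection{Discussion and open problems}
\emph{The question of Adriaans and Komj\'athy.} Theorem \ref{thm:tight} settles the hopcount part of the first open problem in \cite[Section 2.2]{AK18}, for continuous weights and degrees as in Assumption \ref{ass:deg}. The assumptions of \cite{AK18} also allow atoms and certain slowly varying corrections, which we do not treat. That problem further asks whether $H_n-g_n$ converges in distribution. It never does, because $H_n$ is an integer and the fractional parts of $g_n$ are dense in $[0,1]$. Related results for preferential attachment graphs are due to Jorritsma and Komj\'athy \cite{JK20}.

\emph{Strong disorder.} Since the bound $c_\tau\log n$ is uniform in $F$, no amount of disorder destroys the small-world property. In particular, the numerical fit $(\log n)^{\tau-1}$ of \cite{BBCHS03} is not the asymptotic behaviour in the multigraph. The constant $c_\tau$ agrees with the decay rate of backbone weights that G\"undlach and van der Hofstad \cite{GH24} found for invasion percolation on infinite-mean branching processes. Our operator $\cM$ below is an analogue of their Markov chain of future maximal weights.

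For exponential weights Theorem \ref{thm:all} gives the right order, but not the constant of \cite{BHH10}. We also leave the following open.

\begin{problem}
Find the fluctuations of $H_n$ in Theorem \ref{thm:exact}(b), and extend the results to the erased configuration model.
\end{problem}

\subsection{Overview of the proof}
Put $a=\tau-2$. We run Dijkstra's algorithm from $v$ and call the step at which a vertex is found its \emph{rank}. After about $\ks=n^{a/(1+a)}$ steps the largest hubs have been found. From then on the number of half-edges seen after $k$ steps is concentrated and of order $\ell(k/\ell)^a$. We show that $H_n$ is essentially $N_u+N_v$, where $N_v$ counts the vertices of $\pi$ with rank well beyond $\ks$, and $N_u$ is defined in the same way from $u$.

\subsubsection{Upper bound}
Whatever $F$ is, Dijkstra's algorithm prefers half-edges that were found earlier and half-edges with smaller weight. Hence the parent of a uniform vertex among the first $k$ is distributed as a mixture of uniform vertices among the first $J$, over $J<k$. This yields a positive linear operator that describes ancestral lines. The operator depends on the exploration, but it has explicit test functions. Powers of the rank give the bound $c_\tau\log n$. Test functions built from time shifts of the exploration give the bound $h_n$.

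\subsubsection{Lower bound}
Say that a vertex of rank $\ell\e^{-x}$ has level $x$. Read from $u$, the path $\pi$ essentially moves from level $x$ to level $(x-y)/a$ by an edge of weight $\phi(y)$. This is the weighted form of the degree layers used in \cite{RN04,HHZ07,AK18}. So $\pi$ nearly minimises $\sum_{j<N}\phi(y_j)$ under the budget constraint
\[
\sum_{j<N}a^jy_j+a^N\log n\le O(1).
\]
One more edge costs about $\theta_n$ and releases a budget of order $a^N\log n$. The two balance at $N=h_n/2$. We make this precise by exchanging pieces of $\pi$.

\section{Exploration around two vertices}\label{s:expl}

From now on
\[
a:=\tau-2,\qquad \ds:=n^{1/(1+a)},\qquad \ks:=\ds^{\,a}=n/\ds,\qquad \nu:=\ds^{1-a}=\ds/\ks ,
\]
so that $\theta_n=\Fi(1/\nu)$. Assumption \ref{ass:deg} gives $\ell\asymp n$, $\max_wd_w\le C\ds$ and
\begin{equation}\label{eq:mom}
\sum_{d_w>x}d_w\le Cnx^{-a},\qquad \sum_{d_w\le x}d_w^2\le Cnx^{1-a}.
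\end{equation}
We fix a small $\eta>0$, then a sufficiently small $\ve>0$ with $\ve^a\le\eta$, and a sequence $\omega\to\infty$ with $\omega\le\log n$. We set
\[
k_0:=\lceil\omega\ks\rceil,\qquad k_1:=\lfloor\ve\ell\rfloor,\qquad \delta:=(\log n)^{-5}.
\]
Until Section \ref{s:exchange}, the constants $c,C$ do not depend on $\eta,\ve$ or $F$. In Sections \ref{s:expl} and \ref{s:anc}, $F$ may depend on $n$.

We use the following standard bound. Let $0\le X_j\le D$ have conditional means $\mu_j$ given the past, and let $0<\lambda\le1$ and $s>0$. With probability at least $1-2\e^{-s}$,
\begin{equation}\label{eq:chern}
\Big|\sum_{j\le J}(X_j-\mu_j)\Big|\le\lambda\sum_{j\le J}\mu_j+sD/\lambda\qquad\text{for all }J.
\end{equation}
It follows from the maximal inequality for the supermartingales $\exp\sum_{j\le J}(\pm\lambda X_j-(\e^{\pm\lambda}-1)\mu_j)/D$.

\subsection{The exploration}
Write each weight as $\Fi(V)$, with a uniform \emph{mark} $V\in(0,1)$. At step $0$ and time $t_0=0$ we discover $v$ and activate its $B_0=d_v$ half-edges. A half-edge $e$ that is activated at step $j$ receives an independent uniform mark $V_e$ and the firing time $t_j+\Fi(V_e)$.

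At step $k\ge1$ we select the active half-edge $e_k$ with the smallest firing time $t_k$, and pair it with a uniform unpaired half-edge. Both are inactive afterwards. If the partner belongs to a new vertex $w$, then $w$ is discovered with \emph{rank} $k$, and its other $B_k=d_w-1$ half-edges are activated. Otherwise $B_k=0$, and we say that the partner is \emph{killed}. The \emph{parent} $p(k)$ is the step at which $e_k$ was activated, and $p(0)=0$.

Give each edge the mark of its half-edge that is activated first. This produces i.i.d.\ weights, and the other marks are auxiliary. An edge can only be useful from its earlier endpoint to its later one. So the vertex of rank $k$ is at weighted distance $t_k$ from $v$, and the ranks along its optimal path are $k,p(k),p^2(k),\dots,0$. Whp $v$ lies in the giant component, and then the exploration lasts more than $k_1$ steps.

A random set $\cA$ of steps is \emph{predictable} if membership of $k$ is known before the partner of $e_k$ is drawn. It is \emph{adapted} if membership is known before the marks of step $k$ are drawn. Note that $e_k$, $V_{e_k}$, $t_k$ and $p(k)$ are known before step $k$. Put
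\[
G_\cA(J):=\sum_{j\in\cA,\,j\le J}B_j,\qquad G(J):=\sum_{j\le J}B_j,\qquad \psi(t):=\max\{k:t_k\le t\}.
\]
Let $b_k$ be $\ell^{-1}\sum_w d_w(d_w-1)$, summed over the vertices undiscovered before step $k$, and let $\Sigma(J):=b_1+\dots+b_J$. The sequence $b_k$ is non-increasing, and the conditional mean of $B_k$ is $\hat b_k:=b_k\ell/(\ell-2k+1)$.

\subsection{Growth of the exploration}

\begin{lemma}[Mean forward degrees]\label{lem:b}
There is $\kappa>0$ such that whp, for all $J\in[k_0/3,k_1]$ and $|\gamma|\le a/4$, we have $b_J=(1\pm\eta)\kappa(J/\ell)^{a-1}$ and
\begin{equation}\label{eq:power}
\sum_{j=1}^Jb_j\big(j^{1+\gamma}-(j-1)^{1+\gamma}\big)=(1\pm2\eta)\,\kappa\,\ell^{1-a}\,\frac{1+\gamma}{a+\gamma}\,J^{a+\gamma}.
\end{equation}
In particular $\Sigma(J)\asymp\ds(J/\ks)^a$.
\end{lemma}

\begin{proof}
Let each half-edge ring at rate $1$, and take as the partner of $e_k$ the next available half-edge that rings. Step $k$ then ends at a time $s_k$, where the increments $s_k-s_{k-1}$ are independent exponentials with rates $\ell-2k+1$. So whp $s_{k-1}=(1\pm3\ve)k/\ell$ for all $k\in[\ks,k_1]$.

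Unavailable half-edges belong to discovered vertices. Hence $\ell b_k=W(s_{k-1})-O(d_v^2)$, where $W(s)$ is the sum of $d_w(d_w-1)$ over the vertices none of whose half-edges has rung by time $s$. If $s\to0$ and $s\ds\to\infty$, then integration by parts and dominated convergence give
\[
\mathbb EW(s)=\sum_wd_w(d_w-1)\e^{-sd_w}\sim c_0(1+a)\Gamma(1-a)\,ns^{a-1}\sim\kappa\ell s^{a-1},
\]
which defines $\kappa$. Moreover $\operatorname{Var}W(s)\le\sum_wd_w^4\e^{-sd_w}\le Cns^{a-3}$, so the relative variance is at most $C(s\ds)^{-1-a}$. Apply Chebyshev's inequality along a geometric sequence with ratio $1+\eta/10$, and use that $W$ is monotone. This gives the estimate for $b_k$ simultaneously for all $k\in[\omega^{a/2}\ks,k_1]$.

For smaller $k$ we use $b_k\le C\nu$. These terms contribute at most $C\nu(\omega^{a/2}\ks)^{1+\gamma}$ to \eqref{eq:power}, which is $O(\omega^{-a/4})$ times the right-hand side. Summing the other terms gives \eqref{eq:power}.
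\end{proof}

We work on the event of Lemma \ref{lem:b} from now on.

\begin{lemma}[Degrees in a set of steps]\label{lem:deg}
Let $\cA$ be predictable. Outside an event of probability $C\exp(-\omega^{a/2})$, for all $J\in[k_0,k_1]$,
\[
\Big|G_\cA(J)-\sum_{j\in\cA\cap[1,J]}\hat b_j\Big|\le C(\ks/J)^{a/4}\Sigma(J).
\]
In particular, whp for all such $J$,
\begin{equation}\label{eq:G}
G(J)=(1\pm C\eta)\Sigma(J)=(1\pm C\eta)(\kappa/a)\,\ell\,(J/\ell)^a .
\end{equation}
\end{lemma}

\begin{proof}
For $J\in[2^ik_0,2^{i+1}k_0)$ put $Z=(2^i\omega)^a$, so that $\Sigma(J)\asymp\ds Z$. Apply \eqref{eq:chern} with $D=C\ds$, $\lambda=Z^{-1/4}$ and $s=Z^{1/2}$, and sum the error probabilities over $i\ge0$. Step $0$ contributes at most $C\ds$.
\end{proof}

The next estimate is uniform over monotone thresholds. This is what allows $F$ to be arbitrary.

\begin{lemma}[Marks in a set of steps]\label{lem:marks}
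Let $\cA$ be adapted. Outside an event of probability $n^{-2}$, the following holds simultaneously for all non-increasing $f:[0,k_1]\to[0,1]$. The number of half-edges $e$ activated at some step $j\in\cA\cap[0,k_1]$ with $V_e\le f(j)$ differs from $\sum_{j\in\cA}B_jf(j)$ by at most
\[
\delta\sum_{j\in\cA}B_jf(j)+(\log n)^{13}.
\]
\end{lemma}

\begin{proof}
Let $q_i=(1+\delta/4)^{-i}$ for $0\le i\le m$, where $m\le C\delta^{-1}\log n$ is the first index with $q_m\le1/\ell$. Fix $i$ and a starting step. Apply \eqref{eq:chern} to the indicators $\ind\{V_e\le q_i\}$ in order of activation, with $\lambda=\delta/4$ and $s=5\log n$, and take a union bound. For every $i$ and every interval $\mathcal I$ of steps, the number of marks below $q_i$ in $\cA\cap\mathcal I$ is then $(1\pm\delta/4)q_i\sum_{j\in\cA\cap\mathcal I}B_j$, up to an error $C\delta^{-1}\log n$. A non-increasing $f$ splits the steps into at most $m+1$ intervals, on each of which either $q_{i+1}<f\le q_i$ for some $i$, or $f\le q_m$. Sum over these intervals.
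\end{proof}

Define
\[
\Lambda(t):=\sum_jB_jF(t-t_j)=\int_0^tG(\psi(t-l))\,\mathrm dF(l).
\]

\begin{corollary}[Speed of the exploration]\label{cor:speed}
Whp, for all $t\in[t_{k_0},t_{k_1}]$,
\begin{equation}\label{eq:Lambda}
\Lambda(t)\le\big(1+C(\psi(t)/\ell)^a+C\delta\big)\psi(t).
\end{equation}
Consequently, for all $k\in[k_0,k_1]$ and $0\le k'\le k$,
\begin{equation}\label{eq:U}
G(k')F(t_k-t_{k'})\le\Lambda(t_k)\le(1+C\eta)k\le2k.
\end{equation}
\end{corollary}

\begin{proof}
Step $j$ kills a half-edge with conditional probability at most $2G(j-1)/\ell$. By \eqref{eq:chern} and \eqref{eq:G}, whp at most $Ck(k/\ell)^a+C\log n$ half-edges are killed in the first $k$ steps, for all $k\in[k_0,k_1]$. A half-edge with firing time at most $t$ has been selected or killed by step $\psi(t)$. Now use Lemma \ref{lem:marks} for the set of all steps, with $f(j)=F(t-t_j)$.
\end{proof}

\subsection{The end of the optimal path}
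We can also explore the same weighted graph from $u$, with its own auxiliary marks. This defines \emph{$u$-ranks}. The word rank alone always refers to $v$. Let $k^\pi$ be the largest rank on $\pi$ that is at most $k_1$.

\begin{lemma}[The last vertices of $\pi$]\label{lem:end}\
\begin{itemize}
\item[(i)] The number of vertices of $\pi$ with rank larger than $k_1$ is tight.
\item[(ii)] If $\cD$ is a set of $o_{\mathbb P}(n)$ steps determined by the exploration from $v$, then whp $k^\pi\notin\cD$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix a large $D$ and put $K=\lceil D^{(1+a)/2}\rceil$. For large $n$, the vertices of degree larger than $D$ carry a fraction at least $cD^{-a}$ of the half-edges. Let $z(u)$ be the first such vertex discovered from $u$. It is found within $K$ steps with probability at least $1-\exp(-cKD^{-a})-o(1)$. In that case $u$ is joined to $z(u)$ by a path with at most $K$ edges whose other vertices have degree at most $D$. A given vertex $z$ arises in this way from at most $2d_zD^K$ vertices $u$.

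Each step from $v$ hits an undiscovered vertex $z$ with probability at least $d_z/\ell$. Since $u$ is uniform and independent of the exploration from $v$, the probability that $z(u)$ is found within $K$ steps and has rank larger than $k_1$ is at most $CD^K\e^{-\ve D}+o(1)$. Both error terms are small for large $D$, because $a<1$.

Suppose that $z(u)$ has rank at most $k_1$, and that $w\in\pi$ has larger rank. Then $w$ is farther from $v$ than $z(u)$ is. As $\pi$ is optimal, $w$ is closer to $u$ than $z(u)$ is. There are at most $K+1$ such vertices.

(ii) By \eqref{eq:mom}, any $o(n)$ vertices have total degree $o(n)$. So for each fixed $r$, only $o_{\mathbb P}(n)$ vertices lie within graph distance $r$ of the vertices with rank in $\cD$, and whp $u$ is not one of them. Now apply (i).
\end{proof}

\section{Ancestral lines in the exploration}\label{s:anc}

\subsection{A linear recursion}
For a set $\cA$ of steps, let
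\[
\cA^+:=\{k\in[1,k_1]:p(k)\in\cA\},\qquad r_\cA(k):=|\cA\cap[1,k]|/k .
\]
If $\cA$ is adapted, then $\cA^+$ is predictable. For a function $R$ on $[0,k_1]$ define
\begin{align*}
\cM R(J)&:=\frac1{\Sigma(J)}\sum_{j=1}^Jb_j\big(jR(j)-(j-1)R(j-1)\big),\qquad \cM R(0):=0,\\
\cK R(k)&:=\frac1k\int_0^{t_k}G(\psi(t_k-l))\,R(\psi(t_k-l))\,\mathrm dF(l).
\end{align*}
Summation by parts shows that $\cM R(J)$ is an average of $R(1),\dots,R(J)$. The value $R(j)$ has weight $j(b_j-b_{j+1})/\Sigma(J)\ge0$ for $j<J$. For $i<J$, the total weight of $[1,i]$ is $(\Sigma(i)-ib_{i+1})/\Sigma(J)$. By Lemma \ref{lem:b}, for $J\in[k_0,k_1]$,
\begin{gather}
\text{the weight of $[1,J/2]$ is at least }c_1:=(1-a)/4,\label{eq:half}\\
\cM(j\mapsto j^\gamma)(J)\le(1+C\eta)\frac{a(1+\gamma)}{a+\gamma}J^\gamma\qquad(|\gamma|\le a/4).\label{eq:eig}
\end{gather}
Similarly, $\cK R(k)$ is a non-negative combination of $R(0),\dots,R(k-1)$. Its total mass $\Lambda(t_k)/k$ is bounded in \eqref{eq:Lambda}.

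For $\xi\ge0$ on $[0,k_1]$, let $\xi_0$ be its maximum on $[0,2k_0]$. For $m\ge1$ let $\xi_m$ be its maximum on $(2^mk_0,2^{m+1}k_0]$, and put $\|\xi\|:=\sum_m\xi_m$.

\begin{lemma}[One generation]\label{lem:one}
For adapted $\cA$, outside an event of probability $n^{-2}$,
\begin{equation}\label{eq:one1}
r_{\cA^+}(k)\le\cK(G_\cA/G)(k)+3\delta\qquad(k_0<k\le k_1).
\end{equation}
For predictable $\cA$, outside an event of probability $C\exp(-\omega^{a/2})$,
\begin{equation}\label{eq:one2}
G_\cA(J)/G(J)\le(1+C_1J/\ell)\,\cM r_\cA(J)+C(\ks/J)^{a/4}\qquad(k_0\le J\le k_1),
\end{equation}
where $C_1$ is a constant.
\end{lemma}

\begin{proof}
The half-edges selected by step $k$ have firing time at most $t_k$. Also $\sum_{j\in\cA}B_jF(t_k-t_j)=k\,\cK(G_\cA/G)(k)$, and this is at most $2k$. So \eqref{eq:one1} follows from Lemma \ref{lem:marks}. For \eqref{eq:one2}, note that $\sum_{j\in\cA\cap[1,J]}b_j=\Sigma(J)\cM r_\cA(J)$ and $b_j\le\hat b_j\le(1+Cj/\ell)b_j$. Apply Lemma \ref{lem:deg} to $\cA$ and to the set of all steps.
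\end{proof}

Define the positive linear operator
\[
\cP R(k):=(1+C_1k/\ell)\,\cK\cM R(k)\,\ind\{k>k_0\}.
\]
For predictable $\cA\subset(k_0,k_1]$, Lemma \ref{lem:one} says that
\begin{equation}\label{eq:rec}
r_{\cA^+}\le\cP r_\cA+\cK\xi^\circ+\xi^\circ\quad\text{on }(k_0,k_1],
\end{equation}
where $\xi^\circ(k):=C((\ks/k)^{a/4}+\delta)\ind\{k>k_0\}$. Note that $\|\xi^\circ\|\to0$. By \eqref{eq:half}, an ancestral line spends only a bounded number of generations on each dyadic scale. So the errors do not pile up, as we now show.

\begin{lemma}[Accumulation of errors]\label{lem:err}
For every $\xi\ge0$ there is a function $R$ that vanishes on $[0,k_0]$ and satisfies $0\le R\le C\|\xi\|$ and $\cP R+\cK\xi+\xi\le R$ on $(k_0,k_1]$.
\end{lemma}

\begin{proof}
Put $s_m=(2^mk_0/\ell)^a+\delta$. Summing over the $m\ge0$ with $2^mk_0<k_1$ gives $\sum_ms_m\le C\eta$. Let $R=R_m$ on $(2^mk_0,2^{m+1}k_0]$, where $R_{-1}=0$ and
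\[
R_m-R_{m-1}=C_2(s_mR_m+\xi_m)
\]
for a large constant $C_2$. For small $\eta$, the sequence $R_m$ is non-decreasing and at most $C\|\xi\|$.

The sequence $\widetilde R_m:=R_m-\frac{c_1}2(R_m-R_{m-1})$ is non-decreasing too. By \eqref{eq:half}, $\cM R+\xi\le\widetilde R_m$ on the $m$th block, and hence on all of $[0,2^{m+1}k_0]$. For $k$ in the $m$th block, \eqref{eq:Lambda} now gives
\[
(\cP R+\cK\xi+\xi)(k)\le(1+Cs_m)\widetilde R_m+\xi_m\le R_m. \qedhere
\]
\end{proof}

\begin{proposition}[The optimal path is typical]\label{prop:typ}\
\begin{itemize}
\item[(i)] Let $\cB\subset(k_0,k_1]$ be predictable with $\sum_{k\in\cB}1/k\toinp0$. Then whp no rank on $\pi$ lies in $\cB$.
\item[(ii)] Let $\cA_0\subset[0,k_0]$ be adapted with $\max_{J\le k_0}G_{\cA_0}(J)/G(J)\toinp0$. Then whp the largest rank on $\pi$ that is at most $k_0$ is not in $\cA_0$.
\item[(iii)] Let $\cA\subset(k_0,k_1]$ be predictable. Let $M\le(\log n)^3$ be deterministic with $M\exp(-\omega^{a/2})\to0$. If $\cP^Mr_\cA(k_1)\toinp0$, then whp $p^M(k^\pi)\notin\cA$.
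\end{itemize}
\end{proposition}

\begin{proof}
We prove (i) and (ii) together. Define $\cD\subset(k_0,k_1]$ recursively: $k\in\cD$ if $k\in\cB$ or $p(k)\in\cD\cup\cA_0$. This set is predictable. By \eqref{eq:one1} and \eqref{eq:rec},
\[
r_\cD\le\cP r_\cD+\cK\xi+\xi\quad\text{on }(k_0,k_1],\qquad\text{with }\xi:=2\xi^\circ+r_\cB+G_{\cA_0}/G .
\]
We have $\|r_\cB\|\le4\sum_{k\in\cB}1/k$. Since $G_{\cA_0}$ is constant after $k_0$, \eqref{eq:G} gives $\|G_{\cA_0}/G\|\le C\max_{J\le k_0}G_{\cA_0}(J)/G(J)$. So $\|\xi\|\toinp0$.

The value $\cP r_\cD(k)$ involves only $r_\cD(j)$ with $j<k$. By induction on $k$ we get $r_\cD\le R$, with $R$ from Lemma \ref{lem:err}. Thus $|\cD|=o_{\mathbb P}(n)$. If the conclusion of (i) or (ii) fails, then $k^\pi\in\cD\cup[0,k_0]$. By Lemma \ref{lem:end}(ii) this has probability $o(1)$.

For (iii), let $\cA^{(0)}=\cA$ and $\cA^{(m+1)}=(\cA^{(m)})^+$. By a union bound, whp \eqref{eq:rec} holds for all these sets with $m<M$. Let $R$ be the function that Lemma \ref{lem:err} gives for $\xi^\circ$. Induction on $m$ yields $r_{\cA^{(m)}}\le\cP^mr_\cA+R$. Hence $|\cA^{(M)}|=o_{\mathbb P}(n)$, and Lemma \ref{lem:end}(ii) applies again.
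\end{proof}

\subsection{The middle of the optimal path}
Let $N_v$ be the number of vertices of $\pi$ with rank larger than $k_0$, and $N_u$ the number with $u$-rank larger than $k_0$. They have the same distribution.

\begin{proposition}[Splitting the hopcount]\label{prop:split}
Whp, $0\le H_n+1-N_u-N_v\le\omega^C$.
\end{proposition}

\begin{proof}
\emph{No vertex is counted twice.} There is a vertex $z$ of degree at least $\ds/\sqrt\omega$. Whp both of its ranks are at most $k_0$. A vertex whose two ranks exceed $k_0$ is then farther than $z$ from both $u$ and $v$, so it is not on $\pi$. Therefore $H_n+1-N_u-N_v$ is the number of vertices of $\pi$ whose two ranks are both at most $k_0$. These vertices form a subpath, which we call the \emph{middle}.

\emph{The middle has no small ranks.} Let $k_-=\lceil\ks\omega^{-3}\rceil$. We claim that whp
\begin{equation}\label{eq:Gminus}
\ds\omega^{-1-3/a}\le G(k_-)\le\ds\omega^{1-3/a}=:D .
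\end{equation}
For the lower bound, the vertices of degree larger than $2\ds\omega^{-1-3/a}$ carry a fraction at least $c\omega^a/k_-$ of the half-edges, so whp one of them is hit. For the upper bound we use \eqref{eq:mom}. A vertex of degree larger than $D$ is hit with probability at most $Ck_-D^{-a}\to0$. The other vertices contribute at most $Ck_-D^{1-a}=o(D)$ in expectation.

Let $S$ be the set discovered in the first $k_-$ steps; whp $u\notin S$. Condition on the selected half-edges, their marks and their partners. The remaining matching is uniform, and edges that do not touch $S$ have independent uniform marks. An edge with one endpoint in $S$ has a uniform mark conditioned to exceed a known threshold. We may couple these marks with smaller independent uniform ones.

The exploration from $u$ with the smaller marks agrees with the true one until it first selects a half-edge paired to $S$. This happens within $k_0$ steps with probability at most $2k_0D/\ell\le C\omega^{2-3/a}\to0$. Hence whp every vertex in the middle has rank in $[k_-,k_0]$. By \eqref{eq:U} and \eqref{eq:Gminus}, every edge in the middle then has mark at most
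\[
F(t_{k_0}-t_{k_-})\le q:=C\omega^{2+3/a}/\nu .
\]

\emph{The middle ends in hubs.} Let $D_0=\ds\omega^{-A}$, where $A(1-a)=4+3/a$. Call a vertex a \emph{hub} if its degree exceeds $D_0$. Let $\cA_0=\{j\in[k_-,k_0]:B_j<D_0\}$. By \eqref{eq:mom},
\[
\mathbb EG_{\cA_0}(k_0)\le Ck_0D_0^{1-a}\le C\ds\omega^{-3-3/a}.
\]
Together with \eqref{eq:Gminus}, this shows that Proposition \ref{prop:typ}(ii) applies. So whp the middle is empty or its last vertex is a hub. By symmetry the same holds for its first vertex.

\emph{Hubs are joined by short paths.} There are at most $\omega^C$ hubs, and their total degree is at most $\ds\omega^C$. Consider paths with $m$ edges that join two hubs, have no hub in their interior, and have all marks at most $q$. For $m\le\ell/2$ we have $\prod_{i=1}^m(\ell-2i+1)\ge(\ell/4)^m$. So the expected number of such paths is at most
\[
\frac{4q\,\ds^2\omega^{C}}{\ell}\Big(\frac{4q}{\ell}\sum_{d_w\le D_0}d_w^2\Big)^{m-1}\le\omega^{C}\,\omega^{-(m-1)} ,
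\]
where we used $\ds^2=\nu n$ and \eqref{eq:mom}. Whp there is no such path with more than a constant number of edges. The middle consists of at most $\omega^C$ such paths.
\end{proof}

\section{Upper and lower bounds on the hopcount}\label{s:proof}

\subsection{Upper bounds for arbitrary weights}

\begin{proof}[Proof of Theorem \ref{thm:all}, the bound $c_\tau\log n$]
Take $\omega=(\log\log n)^{4/a}$ and $\cA=(k_0,k_1]$. For $0<\gamma\le a/4$ we have $r_\cA\le R_\gamma$, where $R_\gamma(k):=(k/k_0)^\gamma\ind\{k>k_0\}$. This function is non-decreasing, so \eqref{eq:eig} and \eqref{eq:Lambda} give
\[
\cP R_\gamma\le(1+C\eta)\frac{a(1+\gamma)}{a+\gamma}R_\gamma .
\]
Now $\gamma^{-1}\log\frac{a+\gamma}{a(1+\gamma)}\to\frac{1-a}a$ as $\gamma\to0$, and $\log(k_1/k_0)\sim\frac{\log n}{1+a}$. Also $c_\tau/2=\frac a{(1-a)(1+a)}$. Choosing first $\gamma$ and then $\eta$ small, we obtain $\cP^Mr_\cA(k_1)\to0$ for $M=\lceil(1+\zeta)\frac{c_\tau}2\log n\rceil$.

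Proposition \ref{prop:typ}(iii) and Lemma \ref{lem:end}(i) give $N_v\le M+O_{\mathbb P}(1)$. Proposition \ref{prop:split} finishes the proof, since $\omega^C=o(\log n)$ and $\zeta$ is arbitrary. All estimates used here are uniform in $F$.
\end{proof}

The bound $h_n$ uses two test functions that measure how fast the exploration grows in time. For $k\in(k_0,k_1]$ put
\[
\rho(k):=\frac{\psi(t_k-\theta_n)}k\,\ind\{t_k-\theta_n\ge t_{k_0}\},\qquad I(k):=\frac1k\int_{t_{k_0}}^{t_k}\psi(t)\,\mathrm dt,
\]
and let both vanish on $[0,k_0]$. Note that $\rho\le1$ and $\rho\le I/\theta_n$.

\begin{lemma}[Time shifts]\label{lem:shift}
Whp, $I(k_1)\le C\Fi(1/2)$, and for all $0<s\le a/4$,
\[
\cP(\rho^s)\le(1+C\eta)(1+Cs)\,\rho^{s/a},\qquad \cP I\le(1+C\eta)\,a\,I .
\]
\end{lemma}

\begin{proof}
For $j\le J$ we have $\rho(j)\le\rho(J)J/j$. So \eqref{eq:eig} with $\gamma=-s$ gives $\cM(\rho^s)\le(1+C\eta)(1+Cs)\rho^s$.

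By \eqref{eq:G}, $G(J)\rho(J)^a\le(1+C\eta)G(\psi(t_J-\theta_n))\ind\{t_J-\theta_n\ge t_{k_0}\}$. Insert this in the definition of $\cK$ with $J=\psi(t_k-l)$, for which $t_J\le t_k-l$. By \eqref{eq:Lambda},
\[
\cK(\rho^a)(k)\le\frac{1+C\eta}k\,\Lambda(t_k-\theta_n)\,\ind\{t_k-\theta_n\ge t_{k_0}\}\le(1+C\eta)\rho(k).
\]
H\"older's inequality now gives $\cK(\rho^s)\le(1+C\eta)\rho^{s/a}$. This proves the bound on $\cP(\rho^s)$.

For $j>k_0$ we have $jI(j)-(j-1)I(j-1)=(j-1)(t_j-t_{j-1})$. Lemma \ref{lem:b} and \eqref{eq:G} give $(j-1)b_j\le(1+C\eta)aG(j-1)$. Hence, for $J>k_0$,
\[
G(J)\,\cM I(J)\le(1+C\eta)\,a\int_{t_{k_0}}^{t_J}G(\psi(t))\,\mathrm dt .
\]
By Fubini's theorem and \eqref{eq:Lambda},
\[
k\,\cK\cM I(k)\le(1+C\eta)\,a\int_{t_{k_0}}^{t_k}\Lambda(t)\,\mathrm dt\le(1+C\eta)\,a\,kI(k).
\]

Finally, let $k_0\le k'\le k\le\min\{3k',k_1\}$. By \eqref{eq:U} and \eqref{eq:G}, $F(t_k-t_{k'})\le C\ve^{1-a}<1/2$. Cutting the integral $I(k_1)$ at the steps $\lceil2^{-i}k_1\rceil$ gives $I(k_1)\le C\Fi(1/2)$.
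\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}, the bound $h_n$]
We may assume that $h_n\le(\log n)^2$, since otherwise the previous bound is stronger. Take $\omega=(\log h_n)^{4/a}$.

Let $\cB$ be the set of $k\in(k_0,k_1]$ with $V_{e_k}\le1/\nu$. By Lemma \ref{lem:marks},
\[
|\cB\cap[1,k]|\le2G(k)/\nu+(\log n)^{13}\le Ck(\ks/k)^{1-a}.
\]
So Proposition \ref{prop:typ}(i) applies. Whp, every edge of $\pi$ that leads to a rank in $(k_0,k_1]$ has weight at least $\theta_n$. Thus every rank on $\pi$ in $(k_0,k_1]$, except possibly the smallest, lies in the predictable set
\[
\cA:=\{k\le k_1:t_k\ge t_{k_0}+\theta_n\}.
\]

Put $m_1=\lceil\log\log\ell/|\log a|\rceil$ and $s_0=a^{m_1+1}/4\le1/\log\ell$. A non-zero value of $\rho$ is at least $1/\ell$, so $r_\cA\le\e\rho^{s_0}$. Apply Lemma \ref{lem:shift} $m_1$ times. The exponents $s_0a^{-i}$ have a bounded sum, so
\[
\cP^{m_1}r_\cA\le C(1+C\eta)^{m_1}\rho^{a/4}\le C(1+C\eta)^{m_1}\big(\e^{-a\zeta h_n/4}+\e^{\zeta h_n}I/\theta_n\big).
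\]
For the last inequality, distinguish whether or not $\rho\le\e^{-\zeta h_n}$.

Let $m_2=\lceil(|\log\theta_n|+2\zeta h_n)/|\log a|\rceil$ and $M=m_1+m_2$. Then $M\le(\frac12+C\zeta)h_n$ for large $n$. Since $\cP1\le1+C\eta$, Lemma \ref{lem:shift} gives
\[
\cP^Mr_\cA(k_1)\le C(1+C\eta)^M\big(\e^{-a\zeta h_n/4}+\e^{-\zeta h_n}\Fi(1/2)\big).
\]
This tends to $0$ if $\eta$ is small compared with $\zeta$. Proposition \ref{prop:typ}(iii) and Lemma \ref{lem:end}(i) give $N_v\le M+O_{\mathbb P}(1)$. We conclude by Proposition \ref{prop:split}, as $\omega^C=o(h_n)$.
\end{proof}

The lower bound in Theorem \ref{thm:all} is a consequence of Theorem \ref{thm:tight}, which is proved below.

\subsection{Slowly varying weights}

\begin{proof}[Proof of Theorem \ref{thm:exact}(c)]
Only the lower bound is needed. Take $\omega=(\log\log n)^{4/a}$, and write $C_F$ for constants that may depend on $F$.

Fix $k\in(k_0,k_1]$ and cut $[k_0,k]$ at the steps $\lceil k(1+\eta)^{-i}\rceil$, $i\ge0$. By \eqref{eq:U} and \eqref{eq:G}, the $i$th piece takes time at most $\Fi(q(1+\eta)^{-(1-a)i})$, where $q=(1+C\eta)k/G(k)\le C\ve^{1-a}$. The function $\Fi$ is rapidly varying at $0$. So for small $\ve$ each of these bounds is at most half of the previous one, and $t_k-t_{k_0}\le2\Fi(q)$. By slow variation,
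\begin{equation}\label{eq:slow}
F(t_k-t_{k_0})\le(1+C\eta)k/G(k).
\end{equation}
Slow variation also gives $F(t+t')\le C_F(F(t)+F(t'))$ for all $t,t'\ge0$. Therefore
\[
\sum_{j<k_0}B_jF(t_k-t_j)\le C_F\big(G(k_0)F(t_k-t_{k_0})+\Lambda(t_{k_0})\big)\le C_F\,k\,(k_0/k)^a .
\]

Let $\cC_0=[0,k_0]$ and $\cC_{m+1}=\cC_0\cup\cC_m^+$. So $\cC_m$ consists of the steps whose ancestral line has at most $m$ members beyond $k_0$. We apply Lemma \ref{lem:marks}, use \eqref{eq:slow} for the parents $j\ge k_0$ and the last display for the others, and then use \eqref{eq:one2}. Whp, for all $m\le(\log n)^2$ and $k\in(k_0,k_1]$,
\[
r_{\cC_{m+1}}(k)\le(1+C\eta)\,\cM r_{\cC_m}(k)+C_F(k_0/k)^{a/4}.
\]
Let $0<\gamma\le a/4$. Induction on $m$ and \eqref{eq:eig} give, for all $k\in[1,k_1]$,
\[
r_{\cC_m}(k)\le\frac{C_F}\eta\Big((1+C\eta)\frac{a(1-\gamma)}{a-\gamma}\Big)^m(k_0/k)^\gamma .
\]
Choosing $\gamma$ and then $\eta$ small, we get $|\cC_M|=o(n)$ for $M=\lfloor(1-\zeta)\frac{c_\tau}2\log n\rfloor$. By Lemma \ref{lem:end}(ii), whp $N_v>M$. Proposition \ref{prop:split} finishes the proof.
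\end{proof}

\subsection{Exchanging pieces of the optimal path}\label{s:exchange}
Now $F$, $\eta$ and $\ve$ are fixed, and constants may depend on them. Let $\Omega\to\infty$ be a sequence that grows slowly, as slowly as we need below. Choose $\omega$ so that the error in Proposition \ref{prop:split} is at most $\Omega$.

For $X>0$, let $i_0>i_1>\dots>i_N$ be the ranks on $\pi$ that lie in $(k_0,\ell\e^{-X}]$, and let $i_{N+1}=p(i_N)$. For $0\le j\le N$ put
\[
x_j:=\log(\ell/i_j),\qquad y_j:=-\log V_{e_{i_j}},\qquad x_{N+1}:=\log(\ell/k_0)\sim\frac{\log n}{1+a}.
\]
Thus $t_{i_j}-t_{i_{j+1}}=\phi(y_j)$. Lemma \ref{lem:end} holds for every small $\ve$. It shows that, for fixed $X$, both $N_v-N$ and $x_0$ are tight. So we may let $X\to\infty$ so slowly that whp
\begin{equation}\label{eq:start}
X\le x_0\le\Omega,\qquad 0\le N_v-N\le\Omega .
\end{equation}
To prove that $H_n$ is tight around a deterministic sequence, it now suffices to show that whp $2N$ is within $C\Omega$ of that sequence.

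For $0\le j<j'\le N$ and a list $\mathbf y'=(y'_0,\dots,y'_{m-1})$ of positive numbers, define its \emph{budget} and its \emph{cost} by
\[
W_{j'}(\mathbf y'):=\sum_{i<m}a^iy'_i+a^mx_{j'},\qquad \Phi(\mathbf y'):=\sum_{i<m}\phi(y'_i).
\]
Write $\mathbf y_{j,j'}:=(y_j,\dots,y_{j'-1})$ for the list that $\pi$ uses.

\begin{proposition}[Exchange principle]\label{prop:ex}
There are constants $K,C_3$ such that whp the following hold.
\begin{itemize}
\item[(i)] For $j\le N$ we have $\e^{-y_j}G(i_{j+1})\ge i_j/x_j^3$ and $y_j\le x_j-ax_{j+1}+4\log x_j$. For $j<N$ we also have $y_j\ge x_j-ax_{j+1}-K$.
\item[(ii)] $W_{j'}(\mathbf y_{j,j'})\le x_j+C\log x_j$.
\item[(iii)] If $W_{j'}(\mathbf y')\le x_j-K/(1-a)$, then $\Phi(\mathbf y')\ge\Phi(\mathbf y_{j,j'})$.
\item[(iv)] If $W_{j'}(\mathbf y')\le W_{j'}(\mathbf y_{j,j'})-C_3\log x_j$, then $\Phi(\mathbf y')\ge\Phi(\mathbf y_{j,j'})$.
\end{itemize}
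\end{proposition}

\begin{proof}
Let $\cB$ be the predictable set of $i\in(k_0,\ell\e^{-X}]$ with $V_{e_i}G(p(i))<i/\log^3(\ell/i)$. Let $k=\ell\e^{-x}$ with $x\ge X$, and put $A=k/x^3$. The function $f(j)=\min\{1,A/G(j)\}$ is non-increasing, and
\[
\sum_jB_jf(j)\le\int_0^\ell\min\{1,A/s\}\,\mathrm ds\le Ck/x^2 .
\]
By Lemma \ref{lem:marks}, $|\cB\cap(k/2,k]|\le Ck/x^2$ for $k\ge k_0$. Hence $\sum_{i\in\cB}1/i\le C/X\to0$, and Proposition \ref{prop:typ}(i) gives the first inequality in (i). The second follows because $G(i_{j+1})\le C\ell\e^{-ax_{j+1}}$.

In particular $x_{i+1}\le2x_i/a$, so $\log x_i\le\log x_j+C(i-j)$ for $i\ge j$. Multiply the second inequality in (i), at index $i$, by $a^{i-j}$ and sum over $i$. This gives (ii).

Let $T(x):=t_{\lceil\ell\e^{-x}\rceil}$, a non-increasing function with $T(x_j)=t_{i_j}$ for $j\le N$. If $K$ is large, then \eqref{eq:U} and \eqref{eq:G} show that
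\begin{equation}\label{eq:T}
T(x)\le T(x')+\phi(y)\qquad\text{for }x,x'\in[K,x_{N+1}]\text{ and }0<y\le x-ax'-K.
\end{equation}
Taking $(x,x')=(x_j,x_{j+1})$ gives the last inequality in (i).

For (iii), define $z_m=x_{j'}$ and $z_i=y'_i+K+az_{i+1}$ for $i<m$. Then all $z_i\ge K$, and $z_0\le x_j$ by assumption. Put $\bar z_i=\min\{z_i,x_{j'}\}$. We have $T(\bar z_i)\le T(\bar z_{i+1})+\phi(y'_i)$: by monotonicity if $z_i\ge x_{j'}$, and by \eqref{eq:T} otherwise. Summing over $i$,
\[
\Phi(\mathbf y_{j,j'})=T(x_j)-T(x_{j'})\le T(\bar z_0)-T(\bar z_m)\le\Phi(\mathbf y').
\]
Finally, (iv) follows from (ii) and (iii).
\end{proof}

The rest of the proof is deterministic. Since $y_N\ge0$, part (i) gives $x_N\asymp\log n$. It also gives $y_j\le2x_j$. By (ii) and \eqref{eq:start},
\begin{equation}\label{eq:budget}
\sum_{i<N}a^iy_i+a^Nx_N\le2x_0\le2\Omega,\qquad\text{and so}\qquad N\ge g_n/2-C\log\Omega .
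\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
Suppose first that $\phi\ge c>0$. Let $m=\lceil\log x_N/|\log a|\rceil=g_n/2+O(1)$, and suppose that $N>m$. Fix $r$ with $a^r\le1/4$. Let $\mathbf y'$ consist of $r$ ones followed by $y_0,\dots,y_{m-1}$. By \eqref{eq:budget},
\[
W_N(\mathbf y')\le\frac1{1-a}+\frac{2x_0+1}4\le x_0-\frac K{1-a},
\]
since $x_0\to\infty$. Proposition \ref{prop:ex}(iii) gives $c(N-m)\le r\phi(1)$. Together with \eqref{eq:budget}, this proves tightness.

Now suppose that $\phi(y)\to0$. Fix $\sigma>0$, put $\sigma'=(1-a)\sigma/2$, and suppose that $a^Nx_N\ge\sigma$. By \eqref{eq:budget}, at most $8\Omega/\sigma'$ indices satisfy $a^jy_j>\sigma'/4$. So there is $j\in[\Omega,C_\sigma\Omega]$ with $y_j\le\sigma'a^{-j}/4$, and $j<N$ because $\Omega$ grows slowly.

In the list $\mathbf y_{j,N}$, replace $y_j$ by $\sigma'a^{-j}/2$ and append the entry $(1-a)x_N/2$. Appending this entry lowers the budget by $(1-a)a^{N-j}x_N/2\ge\sigma'a^{-j}$. So the total budget falls by at least $\sigma'a^{-j}/2$. This exceeds $C_3\log x_j$, because $\log x_j\le\log\Omega+Cj$ and $j\ge\Omega$. Proposition \ref{prop:ex}(iv) gives
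\[
\phi(\sigma'a^{-j}/4)-\phi(\sigma'a^{-j}/2)\le\phi((1-a)x_N/2).
\]
The left-hand side is positive for each $j$, and the right-hand side tends to $0$ as $n\to\infty$. If $\Omega$ grows slowly enough, this is impossible for all $j\le C_\sigma\Omega$.

Hence whp $a^Nx_N<\sigma$, which means that $N_v\ge N\ge g_n/2+\log(1/\sigma)/|\log a|-C$. Since $H_n+1\ge N_u+N_v$ and $\sigma$ is arbitrary, $H_n-g_n\toinp\infty$.
\end{proof}

\subsection{Smooth weights}
Write $p_j:=|\phi'(y_j)|$. For $j\le N-2$, Proposition \ref{prop:ex}(iv) gives
\begin{equation}\label{eq:EL}
\phi(y_j)+\phi(y_{j+1})\le\phi(y_j-a\Delta-C_3\log x_j)+\phi(y_{j+1}+\Delta)
\end{equation}
for every real $\Delta$ for which the arguments are positive. This is an approximate Euler--Lagrange equation, and it will force $p_{j+1}\approx ap_j$.

\begin{proof}[Proof of Theorem \ref{thm:exact}(a)]
The assumption says that $\log(|\phi'(y)|/|\phi'(y')|)\asymp\log(y'/y)$ for large $y<y'$. By integration, $\phi(cy)\asymp\phi(y)$ for each fixed $c>0$. In particular $\phi(x_N)\asymp\theta_n$.

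\emph{The marks are small.} Let $j<N$ and $c_2=(1-a)/3$. By Proposition \ref{prop:ex}(ii), the list $(c_2x_j,c_2x_j)$ satisfies the condition in (iii) with $j'=j+1$. So $\phi(y_j)\le2\phi(c_2x_j)$. Since $\phi(\e^{\sqrt y})=o(\phi(y))$, this forces
\begin{equation}\label{eq:ybig}
y_j\ge\log^2(c_2x_j).
\end{equation}
As $y_{N-1}\le2x_N$ and $x_{N-1}\asymp x_N$, it also gives $\phi(y_{N-1})\asymp\theta_n$.

\emph{The slopes decay geometrically.} Let $y=\min\{y_j,y_{j+1}\}$, so that $\log x_j\le C\sqrt y$ by \eqref{eq:ybig}. Take $\Delta=\pm y^{3/4}$ in \eqref{eq:EL} and expand to first order. The two signs give
\[
p_{j+1}=ap_j(1+O(y^{-1/4})).
\]
It follows that $1+c\le y_{j+1}/y_j\le C$. The errors are therefore summable, and $p_j\asymp p_0a^j$ for all $j<N$. Also $|\log p_0|\le C\log\Omega$, since $y_0$ is large and at most $2\Omega$.

\emph{The last step.} Put
\[
E:=p_0a^Nx_N,\qquad s_i:=p_0a^iy_i,\qquad S_j:=\sum_{i=j}^{N-1}s_i .
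\]
We claim that $E\asymp\theta_n$. This gives $N=h_n/2+O(\log\Omega)$ and finishes the proof.

Since $s_i\asymp p_iy_i$, doubling or halving $y_i$ changes $\phi(y_i)$ by an amount of order $s_i$. We have $S_j\le CS_{j+1}$ for $j\le N-2$, and $s_{N-1}\le C\min\{E,\theta_n\}$. Moreover $S_0\ge c(\phi(y_0)-\phi(y_{N-1}))$ and $\phi(y_0)\ge\phi(2\Omega)$, so $S_0/\theta_n\to\infty$ if $\Omega$ grows slowly.

We multiply the budgets of lists that start at $j$ by $p_0a^j$. In these units $\mathbf y_{j,N}$ has budget $S_j+E$. By \eqref{eq:ybig}, a saving of $S_j/4\ge s_j/4$ is enough for Proposition \ref{prop:ex}(iv). Let $A$ be a large constant.

Suppose that $E\ge A\theta_n$. Take the largest $j$ with $S_j\ge\sqrt A\,\theta_n$. Then $S_j\le C\sqrt A\,\theta_n\le(1-a)E/4$. Double all entries of $\mathbf y_{j,N}$ and append $(1-a)x_N/2$. The budget changes by $S_j-(1-a)E/2\le-S_j$. The cost changes by at most $-cS_j+C\theta_n<0$. This contradicts (iv).

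Suppose that $E\le\theta_n/A$. Take the largest $j\le N-2$ with $S_j\ge4E/a$. Then $S_j\le CE$. Delete the last entry of $\mathbf y_{j,N}$ and halve the others. The budget changes by at most $-S_j/2+E/a\le-S_j/4$. The cost changes by at most $CS_j-\phi(y_{N-1})\le CE-c\theta_n<0$. This contradicts (iv) again, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}(b)]
Let $\lambda:=-\log|\phi'|$, so that $\lambda'=\phi''/|\phi'|$. Then $\lambda$ is regularly varying with index in $(0,1)$. As $y\to\infty$, for fixed $\sigma>0$,
\begin{equation}\label{eq:lam}
\log(1/\phi(y))\sim\lambda(y),\qquad \phi((1+\sigma)y)=o(\phi(y)),\qquad \lambda(y+O(\log y))=\lambda(y)+o(1).
\end{equation}

We first show that $x_{j+1}\sim x_j$, uniformly in $j\le N$. Suppose that $x_{j+1}\ge(1+2\sigma)x_j$, and let $k=\lceil\ell\e^{-(1+\sigma)x_j}\rceil\ge k_0$. By \eqref{eq:U}, \eqref{eq:G} and Proposition \ref{prop:ex}(i),
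\begin{align*}
F(t_{i_j}-t_k)&\le C\e^{-x_j+a(1+\sigma)x_j}<\e^{-y_j-a\sigma x_j/2},\\
F(t_k-t_{i_{j+1}})&\le2k/G(i_{j+1})\le2x_j^3\e^{-y_j}k/i_j<\e^{-y_j-a\sigma x_j/2}.
\end{align*}
Hence $\phi(y_j)\le2\phi(y_j+a\sigma x_j/2)$. Since $y_j\le2x_j$ and $x_j\ge X\to\infty$, this contradicts \eqref{eq:lam}.

Proposition \ref{prop:ex}(i) now gives $y_j\sim(1-a)x_j$ uniformly in $j<N$. In particular
\[
y_{N-1}\sim\frac{1-a}{1+a}\log n=\log\nu .
\]
Take $\Delta=\pm A\log x_j$ in \eqref{eq:EL}, with $A$ fixed and large. By \eqref{eq:lam}, $p_{j+1}/p_j=a(1+O(1/A)+o(1))$. So $\lambda(y_{j+1})-\lambda(y_j)\to|\log a|$ uniformly in $j\le N-2$. Summing over $j$, and using $y_0\le2\Omega$,
\[
N|\log a|\sim\lambda(y_{N-1})\sim\lambda(\log\nu)\sim\log(1/\theta_n).
\]
Finally $\log\log n=o(\lambda(\log\nu))$, so $N\sim h_n/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonexp}]
If $\phi(y)=y^{-o(1)}$, then $h_n\sim g_n$ and Theorem \ref{thm:all} applies. If $\sum_k\phi(\e^k)=\infty$, then $\phi(\e^k)\ge k^{-2}$ for infinitely many $k$. For these $k$ choose $n$ with $\e^{k-1}\le\log\nu\le\e^k$. Along this subsequence $\theta_n\ge k^{-2}$, so again $h_n\sim g_n$.

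For the example we construct a continuous, strictly decreasing $\phi$ in stages. Suppose that at stage $i$ it has been defined on $(0,s]$. Extend it provisionally by $\phi(y)=\phi(s)\e^{s^2-y^2}$, which makes $F$ slowly varying. By Theorem \ref{thm:exact}(c) there is $n_i>n_{i-1}$ for which $|H_{n_i}/\log n_i-c_\tau|\le1/i$ with probability at least $1-1/i$. Choose $s'>s+1$ so large that, with probability at least $1-1/i$, no edge of the graph on $n_i$ vertices has a mark below $\e^{-s'}$. Keep $\phi$ on $(0,s']$. Then let it decrease to $\phi(s')/2$ over an interval so long that this interval contributes at least $1$ to $\sum_k\phi(\e^k)$, and start the next stage. The resulting $F$ is continuous and non-explosive, and $H_{n_i}/\log n_i\toinp c_\tau$.
\end{proof}

\end{document}
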